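\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{A B\'ezout theorem for rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
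We prove that a system of polynomial equations of degree at most $d$ in $n$
variables over a local field has at most $n^{2n^2}d^n$ isolated solutions,
whatever the dimension of its solution set over the algebraic closure. We also
prove a B\'ezout inequality for the Zariski closure of the set of rational
solutions over any large field, in any characteristic. The exponents of $d$ are
optimal. Both results follow from an interpolation theorem: the closed points of
a scheme at which none of its positive-dimensional subvarieties is regular impose
independent conditions on polynomials of degree linear in $d$.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

Over an algebraically closed field, equations of degree at most $d$ in $n$
variables have at most $d^n$ isolated solutions, even in the presence of excess
components. More generally, the components of codimension $c$ of the solution
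set have total degree at most $d^c$ (cf.~\cite[\S12.3]{Ful}). Over other fields
this does not control the rational solutions, since a point may be isolated among
them and yet lie on a component of large dimension. For instance, if $\alpha$ is
not a square and $P$ has $e$ distinct rational roots, then the curve
$P(x)^2=\alpha P(y)^2$ has exactly $e^2$ rational points.

Over $\Rbb$ the gap is filled by Morse theory: by the theorem of
Ole\u{\i}nik--Petrovski\u{\i}, Thom and Milnor there are at most $d(2d-1)^{n-1}$
isolated real solutions (\cite{Mil}). That argument is not available over
$\Qbb_p$ or $\Fbb_q((t))$. The usual substitute is to note that an isolated
rational point of a positive-dimensional variety is singular, pass to the singular
locus, and repeat (as in~\cite{Gre}). The degree bound is squared at each step,
and in characteristic zero the outcome is an estimate of the form $d^{2^{O(n)}}$.
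The problem addressed in this note is whether a bound of B\'ezout order $d^n$
holds over these fields. We show that it does.

Throughout, $K$ is an infinite field, possibly imperfect, and $n,d\ge 1$. We
denote by $X$ a closed subscheme of $\Abb^n_K$ defined by any number of
polynomials of degree at most $d$. A {\em subvariety\/} is an integral closed
subscheme over $K$; it need not be geometrically integral. Its degree is the
degree of its closure in $\Pbb^n_K$, so a closed point $y$ has degree
$[\kappa(y):K]$.

Following Pop (\cite{Pop}), $K$ is called {\em large\/} if every variety over $K$
with a smooth rational point has a Zariski dense set of rational points. Examples
are the local fields (among which we include $\Rbb$ and $\Cbb$), real closed
fields, fields with a nontrivial henselian valuation, and pseudo-algebraically
closed fields.

\begin{theorem}\label{thm:main}
Let $X\subseteq\Abb^n_K$ be defined by polynomials of degree at most $d$.
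\begin{itemize}
\item[(a)] If $K$ is large and $1\le c\le n$, then the irreducible components of
codimension $c$ of the Zariski closure of $X(K)$ have total degree at most
$c^{2c^2}d^c$.
\item[(b)] If $K$ is a local field, then $X(K)$ has at most $n^{2n^2}d^n$
isolated points for the topology of $K^n$.
\end{itemize}
\end{theorem}

The equations $P(x_1)=\cdots=P(x_c)=0$, where $P$ has degree $d$ and $d$ distinct
rational roots, show that the exponents of $d$ cannot be lowered. The constant
in~(b) cannot be replaced by $1$: it must grow at least exponentially with $n$
(Example~\ref{ex:excess}). We do not determine its true size, and for $K=\Rbb$
Milnor's constant is better than ours.

The subvarieties counted in Theorem~\ref{thm:main} share a property which makes
no reference to rational points.

\begin{defin}\label{def:solitary}
A subvariety $Y\subseteq X$ is {\em solitary\/} in $X$ if no subvariety $W$ with
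$Y\subsetneq W\subseteq X$ is regular at the generic point of $Y$.
\end{defin}

For example, the irreducible components of $X$ are solitary, and so are the
singular points of an integral curve in characteristic zero. We will check the
following facts.
\begin{itemize}
\item[(i)] Whether $Y$ is solitary depends only on the local ring of $X$ at the
generic point of $Y$.
\item[(ii)] If $K$ is large, the components of the Zariski closure of $X(K)$ are
solitary.
\item[(iii)] If $K$ is a local field, the isolated points of $X(K)$ are solitary.
\end{itemize}

Isolated points of $X$ are known to impose independent conditions on polynomials
of degree at most $n(d-1)$. Our central result is that the same holds for all
solitary points, up to a factor depending only on $n$.

\begin{theorem}\label{thm:interp}
The set $\Gamma$ of solitary closed points of $X$ is finite, and every element of
$\prod_{y\in\Gamma}\kappa(y)$ is the restriction of a polynomial of degree less
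than $n^{2n}d$.
\end{theorem}

This carries more information than a count. It also limits how many solitary
subvarieties can lie on a given variety, which need not be related to $X$ in any
way.

\begin{theorem}\label{thm:rel}
Let $V\subseteq\Abb^n_K$ be any subvariety, of dimension $k$. Let $0\le j\le k$,
and assume $c=n-j\ge 1$. Then the solitary subvarieties of $X$ of dimension $j$
which are contained in $V$ have total degree at most
\[
\deg V\cdot (c^{2c}d)^{k-j}\quad.
\]
\end{theorem}

In view of (ii) and (iii), Theorem~\ref{thm:main} follows from the case
$V=\Abb^n$.

Other choices of $V$ allow us to treat equations of different degrees. The product
of the degrees is not an upper bound in this situation, even over $\Rbb$
(\cite[Example~13.6]{Ful}). Barone and Basu found a substitute for real varieties,
in which each degree is weighted by the drop in {\em real\/} dimension
(\cite{BB}). An inequality of the same shape holds over every large field.

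\begin{corol}\label{cor:mixed}
Let $K$ be large, and let $X_1\supseteq\cdots\supseteq X_\ell$ be closed subschemes
of $\Abb^n_K$ with $X_\ell(K)\ne\emptyset$. Assume that $X_i$ is defined in degree
at most $d_i$, where $1\le d_1\le\cdots\le d_\ell$. Let $k_i$ be the dimension of
the Zariski closure of $X_i(K)$, and set $k_0=n$. Then the components of dimension
$j$ of the Zariski closure of $X_\ell(K)$ have total degree at most
\begin{equation}\label{eq:mixed}
(4n^{2n})^n\; d_1^{\,k_0-k_1}\cdots d_{\ell-1}^{\,k_{\ell-2}-k_{\ell-1}}\,
d_\ell^{\,k_{\ell-1}-j}\quad.
\end{equation}
\end{corol}

There is also a version for $p$-adic semialgebraic sets. We say that a subset of
$\Qbb_p^n$ is {\em described by\/} polynomials $f_1,\dots,f_r$ if it is a finite
Boolean combination of sets of the form $\{f_i=0\}$ and
$\{f_i\text{ is an $m$-th power}\}$. By~\cite{Mac}, every definable subset of
$\Qbb_p^n$ has such a description.

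\begin{corol}\label{cor:semi}
A subset of $\Qbb_p^n$ described by $r$ polynomials of degree at most $d$ has at
most
\[
\binom{(n^{2n}+r)d+n}{n}
\]
isolated points.
\end{corol}

This bound depends neither on $p$ nor on the exponents $m$. For fixed $n$ its
order $(rd)^n$ is optimal, as one sees by taking a grid.\smallskip

Properties (i)--(iii) and two estimates for Hilbert functions are established
in~\S\ref{sec:bp}. Theorem~\ref{thm:interp} is proven in~\S\ref{sec:interp}.
In~\S\ref{sec:bez} we deduce Theorem~\ref{thm:rel} and the two corollaries, and we
discuss the constants.\smallskip

To our knowledge, no bound of order $d^n$ valid in all dimensions was previously
available in Theorem~\ref{thm:main} for a non-archimedean local field. The $p$-adic
B\'ezout theorem of Wooley (\cite{Woo}; see also~\cite{BSVX}) counts nonsingular
solutions. The fewnomial bounds of Rojas (\cite{Roj}) count solutions which remain
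isolated over the algebraic closure. The smooth stratifications of Gabrielov and
Vorobjov (\cite{GV}) come with bounds that are doubly exponential in the dimension.

Several ingredients of the proof are known. Lemma~\ref{lem:upper} is Chardin's
upper bound for Hilbert functions (\cite{Cha}); we include a proof which covers
imperfect fields. Lemma~\ref{lem:bezoutian} is a form of the duality of Scheja and
Storch (\cite{SS}), and the lower bound~\eqref{eq:lower} derived from it is
essentially that of Chardin and Philippon (\cite{CP}). Comparing these two bounds
is a familiar device in diophantine geometry; see for instance Amoroso and
Viada~\cite{AV}. The triangularity argument used for Corollary~\ref{cor:semi} is
taken from R\'onyai, Babai and Ganapathy~\cite{RBG}. What we add is the induction
of~\S\ref{ss:proof}. It follows a single linear relation among the points down
through the dimensions, so that we never have to count the varieties met along
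the way.

%%%

\section{Basic properties}\label{sec:bp}

We write $R=K[x_1,\dots,x_n]$, and $R_{\le t}$ for the space of polynomials of
degree at most $t$. For an ideal $J\subseteq R$ we set
\[
H(J,t)=\dim_K R_{\le t}/(J\cap R_{\le t})\quad.
\]

\subsection{Solitary subvarieties}\label{ss:sol}

\begin{proof}[Proof of {\rm (i)--(iii)}]
The subvarieties $W$ with $Y\subsetneq W\subseteq X$ correspond to the non-maximal
primes of the local ring of $X$ at the generic point of $Y$. Since regular local
rings are domains, $Y$ is solitary precisely when this ring has no regular quotient
of positive dimension. This proves~(i).

For (ii), let $Y$ be a component of the Zariski closure of $X(K)$, so that $Y(K)$
is dense in $Y$. Suppose that $Y\subsetneq W\subseteq X$ and that $W$ is regular at
the generic point of $Y$. The regular locus of $W$ is open, so it contains a point
of $Y(K)$. A regular rational point is a smooth point. As $K$ is large, $W(K)$ is
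dense in $W$. Thus $W$ lies in the closure of $X(K)$, which contradicts the
maximality of $Y$.

For (iii), suppose that a subvariety $W\subseteq X$ of dimension $k>0$ is regular
at $y\in X(K)$. Then $W$ is smooth at $y$. By the implicit function theorem, a
neighborhood of $y$ in $W(K)$ is homeomorphic to an open subset of $K^k$, so $y$ is
not isolated.
\end{proof}

The implicit function theorem also holds over real closed fields and over
nontrivially valued henselian fields. Therefore (iii) and
Theorem~\ref{thm:main}(b) hold over these fields as well.

\subsection{Hilbert functions}\label{ss:hilb}
Let $x_0=0$ be the hyperplane at infinity. We say that a subvariety
$V\subseteq\Abb^n_K$ of dimension $k$ is {\em in position\/} if its closure in
$\Pbb^n_K$ does not meet the linear space $x_0=\cdots=x_k=0$. Equivalently, the
homogeneous coordinate ring of the closure is finite over $K[x_0,\dots,x_k]$. Its
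rank is then $\deg V$, and the affine coordinate ring $K[V]$ is finite of rank
$\deg V$ over its subring $K[x_1,\dots,x_k]$.

Since $K$ is infinite, a general linear change of $x_1,\dots,x_n$ puts any finite
collection of subvarieties in position. Such a change does not affect the degrees
of polynomials.

\begin{lemma}\label{lem:upper}
If $\fp$ is the ideal of a subvariety $V$ of dimension $k$, then for all $t\ge 0$
\[
H(\fp,t)\le \deg V\cdot\binom{t+k}{k}\quad.
\]
\end{lemma}

\begin{proof}
Put $V$ in position, and let $D=\deg V$ and $A=K[x_1,\dots,x_k]$. The norm of a
nonzero element of degree $t$ of the homogeneous coordinate ring is a nonzero form
of degree $Dt$ in $x_0,\dots,x_k$. Setting $x_0=1$, we see that if $b\in K[V]$ is
nonzero and comes from $R_{\le t}$, then its norm $N(b)\in A$ is nonzero of degree
at most $Dt$.

By generic freeness there is a point of $K^k$, with ideal $\fn\subseteq A$, such
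that $K[V]_\fn$ is free of rank $D$ over $A_\fn$. Suppose that $b$ lies in
$\fn^{t+1}K[V]$. Then the matrix of multiplication by $b$ has entries in
$\fn^{t+1}A_\fn$, so $N(b)$ vanishes at the chosen point to order at least
$D(t+1)>Dt$. This is impossible. Hence $R_{\le t}/(\fp\cap R_{\le t})$ injects into
$K[V]/\fn^{t+1}K[V]$, which has dimension $D\binom{t+k}{k}$.
\end{proof}

\subsection{Isolated zeros}\label{ss:bezoutian}
We will use Wiebe's lemma (\cite{Wie}; see also~\cite[\S2.3]{BH}) in the following
form. Let $u_1,\dots,u_c$ be a regular system of parameters of a regular local ring
$S$, and let $f_i=\sum_j a_{ij}u_j$, $i=1,\dots,c$, be such that
$S/(f_1,\dots,f_c)$ is Artinian. Then $\det(a_{ij})$ generates the socle of this
quotient; in particular, it is nonzero there.

In the next statement the zero scheme is allowed to have components of positive
dimension.

\begin{lemma}\label{lem:bezoutian}
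Let $F$ be a field, and let $f_1,\dots,f_c\in F[z_1,\dots,z_c]$ have degrees at most
$e_1,\dots,e_c$, where $e_i\ge 1$. Let $B$ be the product of the local rings of
$Q=F[z]/(f_1,\dots,f_c)$ at finitely many isolated points of
$\operatorname{Spec}Q$. Then every element of $B$ is the image of a polynomial of
degree at most $e_1+\cdots+e_c-c$.
\end{lemma}

\begin{proof}
The ring $B$ is a finite-dimensional direct factor of $Q$. The assertion may be
checked after extending $F$, so we assume that $F$ is algebraically closed. Write
\[
f_i(z)-f_i(w)=\sum_j a_{ij}(z,w)(z_j-w_j)\quad,\qquad \deg a_{ij}\le e_i-1\quad,
\]
and let $\Delta\in B\otimes_F B$ be the image of $\det(a_{ij})$. Define
\[
\theta:\operatorname{Hom}_F(B,F)\longrightarrow B\quad,\qquad
\theta(\lambda)=(1\otimes\lambda)(\Delta)\quad.
\]
Every element in the image of $\theta$ is represented by a polynomial of degree at
most $\sum(e_i-1)$. The source and target have the same dimension, so it suffices
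to show that $\theta$ is injective.

By Cramer's rule, $(z_j-w_j)\Delta=0$ for all $j$. Thus
$(b\otimes 1)\Delta=(1\otimes b)\Delta$ for all $b\in B$, and $\theta$ is
$B$-linear. If its kernel were nonzero, it would contain a simple submodule of
$\operatorname{Hom}_F(B,F)$. Such a submodule is spanned by the evaluation at a
point $p$ of $\operatorname{Spec}B$. Now $\theta$ maps this evaluation to
$\det(a_{ij}(z,p))$, and $f_i(z)=\sum_j a_{ij}(z,p)(z_j-p_j)$. By Wiebe's lemma the
determinant is nonzero in the local ring of $B$ at $p$. Hence $\theta$ is
injective.
\end{proof}

%%%

\section{Interpolation}\label{sec:interp}

\subsection{Cutting the singular locus}\label{ss:cut}
The first step is to find a hypersurface of low degree through the singular locus
of a union $Z$ of components of an intersection. The point is that its degree is
controlled by the {\em sum\/} of the degrees of the equations, regardless of the
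degree of $Z$ and of the multiplicities with which its components appear.

\begin{prop}\label{prop:cut}
Let $1\le c\le n-1$ and $k=n-c$. Let $f_1,\dots,f_c\in R$ be nonconstant
polynomials whose degrees add up to at most $s$. Let $Z$ be a nonempty union of
$k$-dimensional irreducible components of their zero scheme, with the reduced
structure. Then there is a polynomial $g$ of degree at most $2cks$ such that
\begin{itemize}
\item $g$ does not vanish identically on $Z$;
\item $g$ vanishes at every closed point of $Z$ at which $Z$ is not regular.
\end{itemize}
\end{prop}

We do not claim that $g$ is nonzero on {\em every\/} component of $Z$.

\begin{proof}
Let $\fp_1,\dots,\fp_r$ be the ideals of the components of $Z$, let
$D_1,\dots,D_r$ be their degrees, and put all these components in position. Set
$I=\bigcap\fp_i$ and $t=2ks$, and let $J$ be the ideal generated by
$I\cap R_{\le t}$. Then $J$ contains $f_1,\dots,f_c$, so each
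$R_{\fp_i}/JR_{\fp_i}$ has finite length $\mu_i\ge 1$. We first show that $\mu_i=1$
for some $i$.

Let $F=K(x_1,\dots,x_k)$. The $\fp_i$ extend to distinct maximal ideals of
$F[x_{k+1},\dots,x_n]$, with local rings $R_{\fp_i}$ and with residue fields of
degree $D_i$ over $F$. These ideals are minimal over $(f_1,\dots,f_c)$, so they are
isolated zeros. By Lemma~\ref{lem:bezoutian}, the algebra
\[
B'=\prod_i R_{\fp_i}/JR_{\fp_i}\quad,\qquad \dim_F B'=\sum_i\mu_iD_i\quad,
\]
has an $F$-basis consisting of monomials of degree at most $s$ in
$x_{k+1},\dots,x_n$. Multiply these by the monomials of degree at most $t-s$ in
$x_1,\dots,x_k$. The products are linearly independent over $K$ in $B'$, and hence
in $R/J$. Therefore
\begin{equation}\label{eq:lower}
H(J,t)\ge\Big(\sum_i\mu_iD_i\Big)\binom{t-s+k}{k}\quad.
\end{equation}
On the other hand $J\cap R_{\le t}=I\cap R_{\le t}$, so by Lemma~\ref{lem:upper}
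\begin{equation}\label{eq:upper}
H(J,t)=H(I,t)\le\sum_i H(\fp_i,t)\le\Big(\sum_i D_i\Big)\binom{t+k}{k}\quad.
\end{equation}
Our choice of $t$ gives
\[
\binom{t-s+k}{k}\Big/\binom{t+k}{k}=\prod_{a=1}^k\Big(1-\frac{s}{t+a}\Big)
\ge 1-\frac{ks}{t+1}>\frac12\quad.
\]
Comparing~\eqref{eq:lower} and~\eqref{eq:upper}, we obtain
$\sum\mu_iD_i<2\sum D_i$. So $\mu_i=1$ for some $i$. Writing $\fp=\fp_i$, we have
$JR_\fp=\fp R_\fp$, and we may choose $h_1,\dots,h_c\in I\cap R_{\le t}$ forming a
regular system of parameters of $R_\fp$.

The polynomial $g$ will be a Jacobian minor of $h_1,\dots,h_c$. To allow for
imperfect fields, we take derivations over the prime field $K_0$. The $R$-module
$\Omega_{R/K_0}$ is free on $dx_1,\dots,dx_n$ together with a basis of
$\Omega_{K/K_0}$. The corresponding coordinate functions define derivations
$R\to R$. Each of them is a partial derivative or acts only on coefficients, so
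none of them raises degrees.

Since $K_0$ is perfect, the residue field $\kappa(\fp)$ is separable over it, and
hence
\[
\fp R_\fp/\fp^2R_\fp\longrightarrow\Omega_{R/K_0}\otimes_R\kappa(\fp)
\]
is injective (\cite[Theorems~25.2 and~26.9]{Mat}). We can therefore find
$\partial_1,\dots,\partial_c$ among these derivations such that
\[
g:=\det(\partial_ah_b)_{1\le a,b\le c}\notin\fp\quad.
\]
This polynomial has degree at most $ct=2cks$, and it does not vanish identically
on $Z$.

Finally, let $y$ be a closed point of $Z$ with $g(y)\ne0$, and let $(S,\fm)$ be the
local ring of $\Abb^n_K$ at $y$. Suppose that $\sum u_bh_b\in\fm^2$ with $u_b\in S$.
Applying $\partial_a$ gives $\sum_b u_b\,\partial_ah_b\in\fm$ for all $a$, and hence
$u_b\in\fm$ for all $b$. Thus the $h_b$ are independent in $\fm/\fm^2$. It follows
that $(h_1,\dots,h_c)S$ is a prime of height $c$ with regular quotient. If $\fp_j$
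defines a component of $Z$ through $y$, then
\[
(h_1,\dots,h_c)S\subseteq IS\subseteq\fp_jS\quad,
\]
and $\fp_jS$ is also a prime of height $c$. The three ideals coincide, so $Z$ is
regular at $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:interp}}\label{ss:proof}
If $X=\Abb^n_K$ there are no solitary closed points, so assume that $X$ has a
nonzero equation. Define
\[
s_1=d\quad,\qquad \gamma_c=2c(n-c)s_c\quad,\qquad s_{c+1}=s_c+\gamma_c
\qquad(1\le c\le n-1)\quad,
\]
and let $T=n^{2n}d-1$. We have
\begin{equation}\label{eq:T}
T-s_n+d\ge s_n-n\quad.
\end{equation}
Indeed, this is an equality for $n=1$. For $n\ge2$ it follows from
$1+2c(n-c)\le n^2$, which gives $2s_n\le 2n^{2n-2}d\le n^{2n}d$.

Let $\Gamma'$ be a finite set of solitary closed points of $X$, and let
$E=\prod_{y\in\Gamma'}\kappa(y)$. It suffices to prove that $R_{\le t}\to E$ is
onto for $t=T$. This bounds the size of $\Gamma'$, so that $\Gamma$ is finite and
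we may then take $\Gamma'=\Gamma$.

Suppose that the map is not onto. Then there is a nonzero $K$-linear functional
$\varphi$ on $E$ which vanishes on the image of $R_{\le T}$. By the
{\em support\/} of a functional $\psi$ on $E$ we mean the set of $y\in\Gamma'$ such
that $\psi$ is nonzero on the factor $\kappa(y)$. For $g\in R$, the support of the
functional $g\psi:e\mapsto\psi(ge)$ is obtained from that of $\psi$ by removing the
zeros of $g$.

For $c=1,\dots,n$ we will construct a nonconstant polynomial $f_c$ and a functional
$\varphi_c$, with support $\Gamma_c$, such that:
\begin{itemize}
\item[(1)] $\varphi_c\ne0$, and $\varphi_c$ vanishes on the image of
$R_{\le T-s_c+d}$;
\item[(2)] $f_1,\dots,f_c$ vanish on $\Gamma_c$, and their degrees add up to at
most $s_c$;
\item[(3)] every irreducible component of the zero scheme of $f_1,\dots,f_c$ which
meets $\Gamma_c$ has dimension $n-c$.
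\end{itemize}
For $c=1$, take $\varphi_1=\varphi$, and let $f_1$ be a nonzero equation of $X$ of
degree at most $d$.

Assume that the construction has been carried out for some $c<n$. Let $L$ be the
space of polynomials of degree at most $\gamma_c$ vanishing on $\Gamma_c$. Consider
the components appearing in~(3), and let $Z$ be the reduced union of those on which
{\em every\/} element of $L$ vanishes. As $\gamma_c\ge d$, the equations of $X$
belong to $L$. Therefore
\begin{equation}\label{eq:ZinX}
Z\subseteq X\quad.
\end{equation}

We claim that there is a polynomial $g$ of degree at most $\gamma_c$ which vanishes
on $\Gamma_c\cap Z$, but not on all of $\Gamma_c$. If $Z$ is empty, take $g=1$.
Otherwise, let $g$ be given by Proposition~\ref{prop:cut}. Suppose that $Z$ were
regular at some $y\in\Gamma_c\cap Z$. By~\eqref{eq:ZinX}, the unique component of
$Z$ through $y$ would be a subvariety of $X$ of dimension $n-c>0$, regular at $y$.
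This is excluded because $y$ is solitary. Hence $g$ vanishes on $\Gamma_c\cap Z$.
If $g$ vanished on all of $\Gamma_c$, it would belong to $L$, and so it would
vanish identically on $Z$. This contradicts the choice of $g$, and the claim
follows.

Set $\varphi_{c+1}=g\varphi_c$. By the claim,
\[
\emptyset\ne\Gamma_{c+1}\subseteq\Gamma_c\smallsetminus Z\quad.
\]
Moreover $\varphi_{c+1}$ vanishes on polynomials of degree at most
$T-s_c+d-\gamma_c=T-s_{c+1}+d$. This gives~(1).

Now consider the components of the zero scheme of $f_1,\dots,f_c$ which meet
$\Gamma_{c+1}$. They have dimension $n-c$, and none of them is contained in $Z$.
So for each of them, the elements of $L$ vanishing on it form a proper subspace
of $L$. Since $K$ is infinite, there is an $f_{c+1}\in L$ outside these finitely
many subspaces. It is nonconstant, because it is nonzero and vanishes on
$\Gamma_c$. Condition~(2) is clear, and~(3) follows from Krull's principal ideal
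theorem. This completes the construction.

For $c=n$, conditions (2) and (3) say that the points of $\Gamma_n$ are isolated
zeros of $f_1,\dots,f_n$. By Lemma~\ref{lem:bezoutian}, $R_{\le s_n-n}$ maps onto
$\prod_{y\in\Gamma_n}\kappa(y)$. By~(1) and~\eqref{eq:T}, the functional $\varphi_n$
vanishes on the image of $R_{\le s_n-n}$. As it is supported on $\Gamma_n$, it is
zero. This contradicts~(1), and the theorem is proven.\qed

%%%

\section{B\'ezout inequalities}\label{sec:bez}

Subvarieties of positive dimension become closed points after passing to the
generic fiber of a linear projection. These points are usually not rational, which
is why Theorem~\ref{thm:interp} was stated for arbitrary closed points.

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $Y_1,\dots,Y_r\subseteq V$ be distinct solitary subvarieties of $X$ of
dimension $j$. Put $V$ and all the $Y_i$ in position, and let
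$F=K(x_1,\dots,x_j)$. Let $X'$ and $V'$ be the subschemes of
\[
\Abb^c_F=\operatorname{Spec}F[x_{j+1},\dots,x_n]
\]
defined by the ideals of $X$ and $V$. Then $X'$ is defined in degree at most $d$.
The generic point of $Y_i$ is a closed point $y_i$ of $X'\cap V'$, with
$[\kappa(y_i):F]=\deg Y_i$. The local rings of $X$ and $X'$ at $y_i$ agree, so $y_i$
is solitary in $X'$ by~(i).

The scheme $V'$ is a subvariety of dimension $k-j$, with the same function field as
$V$. On the closure of $V$, each $x_l$ with $l>k$ satisfies a homogeneous equation
of integral dependence over $K[x_0,\dots,x_k]$. Substitute $x_ix_0$ for $x_i$ when
$1\le i\le j$, now viewing these $x_i$ as constants in $F$. We obtain homogeneous
equations of integral dependence over $F[x_0,x_{j+1},\dots,x_k]$ on the closure
of $V'$. Thus $V'$ is in position, and
\[
\deg V'=[K(V):K(x_1,\dots,x_k)]=\deg V\quad.
\]

Let $T=c^{2c}d-1$. By Theorem~\ref{thm:interp}, applied over $F$, the polynomials
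of degree at most $T$ on $\Abb^c_F$ map onto $\prod_i\kappa(y_i)$. Those vanishing on
$V'$ map to zero. Lemma~\ref{lem:upper} then gives
\[
\sum_i\deg Y_i\le\deg V\cdot\binom{T+k-j}{k-j}\le\deg V\cdot(T+1)^{k-j}\quad,
\]
which is the required bound.
\end{proof}

As noted in~\S\ref{sec:intro}, this also proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
If $k_i=k_{i-1}$ for some $1\le i<\ell$, we may delete $X_i$ from the chain without
changing~\eqref{eq:mixed}. So we may assume that $k_0>k_1>\cdots>k_{\ell-1}$, and
hence that $\ell-1\le n$.

Set $a=n^{2n}$ and $X_0=\Abb^n_K$. Let $D_i(j)$ be the total degree of the
components of dimension $j$ of the closure of $X_i(K)$. For $i\ge1$, each of these
components is solitary in $X_i$ and lies in a component $V$ of the closure of
$X_{i-1}(K)$. Applying Theorem~\ref{thm:rel} to each such $V$, we get
\[
D_i(j)\le\sum_{k\ge j}D_{i-1}(k)\,(ad_i)^{k-j}\quad.
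\]
(For $j=n$ this inequality is trivial.) By iteration,
\[
D_\ell(j)\le a^{n-j}\sum\ \prod_{i=1}^\ell d_i^{\,j_{i-1}-j_i}\quad,
\]
where the sum is over the sequences $n=j_0\ge j_1\ge\cdots\ge j_\ell=j$ with
$j_i\le k_i$. There are at most $\binom{n+\ell-1}{n}\le4^n$ such sequences. Finally,
\[
\prod_{i=1}^\ell d_i^{\,j_{i-1}-j_i}
=d_1^{\,n}\,d_\ell^{-j}\prod_{i=1}^{\ell-1}\Big(\frac{d_{i+1}}{d_i}\Big)^{j_i}
\]
does not decrease when $j_i$ is replaced by $k_i$ for $1\le i<\ell$. This
yields~\eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
Let $\Sigma\subseteq\Qbb_p^n$ be described by $f_1,\dots,f_r$. For $y\in\Qbb_p^n$,
let $I(y)=\{i: f_i(y)=0\}$, and let $X_y$ be the scheme defined by the $f_i$ with
$i\in I(y)$. The nonzero $m$-th powers form an open and closed subgroup of
$\Qbb_p^\times$. Hence each condition in the description of $\Sigma$ has a constant
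truth value near $y$ in $X_y(\Qbb_p)$. If $y$ is an isolated point of $\Sigma$, it is
therefore isolated in $X_y(\Qbb_p)$, and so it is solitary in $X_y$ by~(iii).

For each such $y$, Theorem~\ref{thm:interp} provides a polynomial $q_y$ of degree
less than $n^{2n}d$ which equals $1$ at $y$ and vanishes at the other solitary closed
points of $X_y$. Set
\[
P_y=q_y\prod_{i\notin I(y)}f_i\quad.
\]
Then $P_y(y)\ne0$. Let $z\ne y$ be another isolated point of $\Sigma$, and suppose
that $P_y(z)\ne0$. The product over $i$ forces $I(z)\subseteq I(y)$. Equality is
impossible, since $z$ would then be solitary in $X_y$, giving $q_y(z)=0$.

Ordering the isolated points by the cardinality of $I(y)$, we see that the matrix
$(P_y(z))$ is triangular with nonzero diagonal. So the $P_y$ are linearly
independent. They have degree at most $(n^{2n}+r)d$, and the bound follows.
\end{proof}

We conclude by showing that a constant depending on $n$ is needed in
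Theorem~\ref{thm:main}(b).

\begin{example}\label{ex:excess}
Let $K\ne\Cbb$ be a local field of characteristic different from $2$, and let
$\alpha\in K$ be a non-square. Let $n\ge2$ and $d=2e\ge4$. Choose distinct
$a_1,\dots,a_{n-1}\in K$ and a small $\delta\ne0$, and set
\[
Q_i(t)=(t-a_i)^2+\alpha\delta^2\quad.
\]
The squares form an open subgroup of $K^\times$. Hence the values of $Q_i$ are
non-squares near $a_i$, and nonzero squares near $a_j$ for $j\ne i$. Let $B_i$ be a
polynomial of degree $e-1$ with distinct roots in $K$, all very close to $a_i$. Let
$A$ be a polynomial of degree $e$ with distinct roots in $K$. For a small
$\varepsilon\ne0$, consider the equations of degree $d$
\[
A(x_i)^2=\varepsilon^2\,Q_i(t)\,B_i(t)^2\quad,\qquad i=1,\dots,n-1\quad,
\]
in the $n$ variables $t,x_1,\dots,x_{n-1}$.

Let $b$ be a root of $B_i$. When $t=b$, the $i$-th equation has $e$ solutions $x_i$.
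For $j\ne i$, the $j$-th equation reads
$A(x_j)=\pm\varepsilon\sqrt{Q_j(b)}\,B_j(b)$, and it has $2e$ solutions in $K$ if
$\varepsilon$ is small enough. When $t\ne b$ is close to $b$, the right-hand side of
the $i$-th equation is a non-square, so there are no solutions. Thus all the
solutions with $t=b$ are isolated. Summing over $i$ and $b$, we find
\[
(n-1)(e-1)\,e\,(2e)^{n-2}=\frac{n-1}{4}\,(d-2)\,d^{\,n-1}
\]
isolated solutions. For $n=13$ and $d\ge6$ this is at least $2d^{13}$. Taking
products of copies of this system and of a grid, we obtain for every $n$ and every
even $d\ge 6$ a system with at least $2^{\lfloor n/13\rfloor}d^n$ isolated solutions.
\qede\end{example}

\begin{remark}
Let $C_n$ be the least constant such that every system of degree at most $d$ in $n$
variables over $\Qbb_p$ has at most $C_nd^n$ isolated solutions, for all $d$. We have
shown that it is finite, and that
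\[
2^{\lfloor n/13\rfloor}\le C_n\le n^{2n^2}\quad.
\]
Over $\Rbb$ the corresponding constant is at most $2^{n-1}$, by~\cite{Mil}. We do not
know whether $C_n$ is bounded by an exponential function of $n$. This would follow
if the factor $n^{2n}$ in Theorem~\ref{thm:interp} could be replaced by a constant
multiple of $n$.
\qede\end{remark}

%%%

\end{document}
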